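\documentclass[a4paper,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathscr D}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cU}{{\mathscr U}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fri}{{\mathfrak i}}
\newcommand{\ph}{\varphi}
\newcommand{\ab}{{\rm ab}}
\newcommand{\nr}{{\rm nr}}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Locally geometric nilpotent sections]{Locally geometric sections of nilpotent quotients of the fundamental group}
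\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H30, 11R34 Primary; 14G12 Secondary}
\keywords{Section conjecture, Rational points, Nilpotent descent}

\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- For every $n$ and every number field, the section conjecture for the $n$-step nilpotent fundamental group of $\bP^1-\{0,1,\infty\}$ is false, even among the sections that come from a point at every place. Over $\bQ$ the local points of such a section can be prescribed at will at any finite set of places.
\end{quotation}

\setcounter{tocdepth}{1}{\scriptsize\tableofcontents}

\section{Introduction}

\noindent We ask how much of the fundamental group of a curve is needed to tell its rational points from arbitrary families of local points.

\subsection{The nilpotent section conjecture with local conditions}\label{sec:question}
Let $k$ be a number field with absolute Galois group $G_k$, and let $G_v\subset G_k$ be a decomposition group at the place $v$. Let $U=\bP^1_k-D$, where $D$ has $d\geq 3$ geometric points. Given a function $\nu$ from the prime numbers to $\bZ_{\geq0}$, we write $\Delta_\ell$ for the maximal pro-$\ell$ quotient of $\pi_1(U_{\bar k})$ of nilpotency class at most $\nu(\ell)$, and $\Delta=\prod_\ell\Delta_\ell$. The corresponding quotient of $\pi_1(U)$ is an extension
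\begin{equation}\label{eq:ext}
1\to\Delta\to\Pi\to G_k\to1,
\end{equation}
which we call $\pi_1^\nu(U/k)$. The constant function $\nu=n$ gives the $n$-step nilpotent fundamental group $\pi_1^n(U/k)$.

A point $x\in U(k)$ defines a section $s_x$ of (\ref{eq:ext}) up to conjugation by $\Delta$. These sections are called \textbf{geometric}. A section is \textbf{cuspidal} if its image lies in a decomposition group above a point of $D(k)$. A section $s$ is \textbf{locally geometric} if for every place $v$ there is a point $x_v\in U(k_v)$ such that $s|_{G_v}$ is $\Delta$-conjugate to $s_{x_v}$. We then call $(x_v)$ a family of \textbf{local points} of $s$. Such a family survives descent along every finite quotient of $\Delta$, see \cite{hs} for the relation between sections and descent.

For the full fundamental group, Grothendieck \cite{groth} expects every section to be geometric or cuspidal. For a nilpotent quotient one has to impose local conditions, if only because the $\ell$-components of a section may be taken from different rational points. The natural truncated form of his conjecture is therefore the following.

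\begin{ques}\label{ques:main}
Let $U=\bP^1_k-\{0,1,\infty\}$. Is there an $n$ such that every locally geometric section of $\pi_1^n(U/k)$ is geometric or cuspidal?
\end{ques}

\subsection{Earlier work on small quotients}
Over local fields small quotients often suffice. Pop \cite{pop} proved a metabelian form of the birational $p$-adic section conjecture, and Wickelgren \cite{wick:real} a $2$-step nilpotent form of the real section conjecture. A proof of the $p$-adic section conjecture for proper curves has been announced in \cite{openai}. By it, local conditions are automatic for the full fundamental group of such a curve.

Over number fields, Ellenberg \cite{ell} attached to the lower central series a sequence of obstructions, which Wickelgren \cite{wick:3} studied for $\bP^1-\{0,1,\infty\}$. Hoshi \cite{hoshi} constructed non-geometric sections of geometrically pro-$p$ fundamental groups, with no local conditions imposed. In the positive direction, Kim's conjecture \cite{bdckw} predicts that for a fixed finite set $S$ of primes, a unipotent quotient of finite class cuts out the $S$-integral points. Betts, Kumpitsch and L\"udtke \cite{bkl} relate this conjecture to locally geometric sections, and Kim \cite{kim} develops nilpotent reciprocity laws for adelic points. Stix \cite{stix:bir} proves cases of the section conjecture for sections whose local points are integral at almost all places. For $\bP_\bQ^1-\{0,1,\infty\}$ the abelian quotient already forces such local points to be rational, see Remark \ref{rmk:support}.

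These positive statements all bound the ramification of the section in advance, and Question \ref{ques:main} does not. We know of no earlier answer to it.

\subsection{Outline of the paper}
The answer to Question \ref{ques:main} is negative for every number field, see Corollary \ref{cor:main}. More is true: nilpotent quotients of bounded class impose no condition at all at finitely many places. For every finite set of places $S$, every element of
\[
\prod_{v\in S}U(k_v)
\]
extends to a family of local points of a section of $\pi_1^\nu(U/k)$. We prove this for all $k$ and $U$ when $\nu$ has finite support (Theorem \ref{thm:finite}), and for $\bP^1_\bQ-\{0,1,\infty\}$ with arbitrary $\nu$ (Theorem \ref{thm:tripod}). We do not treat the birational analogue, nor quotients of infinite class at some prime.

The sections are built by successive approximation. Section \ref{sec:prelim} sets up the finite levels. In Section \ref{sec:BM} we describe the Brauer--Manin obstruction against passing to the next level, and we control the part of it that has no residues at the cusps. In Section \ref{sec:lifting} the remaining part is cancelled by moving the local points at auxiliary places close to the cusps. Section \ref{sec:tripod} adds the primes $\ell$ one at a time, by means of Kane's theorem \cite{kane} on linear equations in primes from Chebotarev classes.

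Several ideas are borrowed. The use of new ramified primes at every step goes back to Ramakrishna's infinitely ramified Galois representations \cite{ram}, see also \cite{klr}. Stepping back a bounded number of levels in order to advance by one is an idea from the relative deformation theory of Fakhruddin, Khare and Patrikis \cite{fkp}. The choice of auxiliary places follows Harari's formal lemma \cite{harari}. The evaluation of units at sections and the reciprocity law for sections are taken from \cite{stix:BM}.

\section{Preliminaries on nilpotent quotients}\label{sec:prelim}

In Sections \ref{sec:cusps} and \ref{sec:levels}, $\ell$ is a prime with $\nu(\ell)\geq1$. We write $\chi$ for the cyclotomic character and $\chi_\ell$ for its $\ell$-adic part.

\subsection{Cusps and monodromy}\label{sec:cusps}
A \textbf{cusp} is a point above $D$ of the pro-\'etale cover of $U_{\bar k}$ with group $\Delta$. The group $\Pi$ permutes the cusps. We define \textbf{$\ell$-cusps} in the same way with $\Delta_\ell$ in place of $\Delta$. An inertia group in $\Delta$ is the product of its Sylow subgroups. Hence the set of cusps above $y\in D(\bar k)$ is the product over $\ell$ of the sets of $\ell$-cusps above $y$.

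Let $\Delta_\ell^+$ be the maximal pro-$\ell$ quotient of $\pi_1(U_{\bar k})$ of class $\nu(\ell)+1$, and let $\cG_\ell$ be the image of $\pi_1(U)$ in $\Aut(\Delta_\ell^+)$. This is a compact $\ell$-adic Lie group.

\begin{lem}\label{lem:monodromy}
The group $\cG_\ell$ is a quotient of $\Pi$, and $\Delta$ maps onto a normal subgroup of it that is identified with $\Delta_\ell$. The character $\chi_\ell$ and the action of $\Pi$ on the $\ell$-cusps factor through $\cG_\ell$.
\end{lem}
\begin{proof}
The group $\Delta_\ell^+$ is free nilpotent of rank $d-1\geq2$, and a generator of an inertia group $I$ is a member of a basis. In a free Lie algebra over $\bQ_\ell$ the centraliser of a free generator is the line that it spans. So the normaliser of $I$ is $IZ$, where $Z$ is the last term of the lower central series, and $Z$ is the centre. The group of inner automorphisms is thus $\Delta_\ell^+/Z=\Delta_\ell$.

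Since $d\geq3$, inertia groups above different points of $D(\bar k)$ have different images in the abelianisation. It follows that the $\ell$-cusps correspond bijectively and equivariantly to the inertia subgroups of $\Delta_\ell^+$. Finally, an element $g$ acts on the standard generators $e_y$ of the abelianisation by $e_y\mapsto\chi_\ell(g)e_{gy}$, and this determines $\chi_\ell(g)$.
\end{proof}

For an $\ell$-cusp $z$ we denote its stabiliser by $\cD_z\subset\cG_\ell$. If $z$ lies above $y$, then $\chi_\ell(\cD_z)=\chi_\ell(G_{k(y)})$.

\subsection{Levels}\label{sec:levels}
Choose a characteristic open uniform subgroup of $\Delta_\ell$ inside the Frattini subgroup $\Phi(\Delta_\ell)$, see \cite{ddms} Chapter 4. Let $\fd=\fd_\ell$ be its Lie lattice, and put $N_\ell(i)=\exp(\ell^i\fd)$. For $0\leq j\leq m$ the map $\ell^{-m}\log$ gives a $\cG_\ell$-equivariant isomorphism
\begin{equation}\label{eq:log}
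N_\ell(m)/N_\ell(m+j)\cong\fd/\ell^j\fd ,
\end{equation}
and $N_\ell(m)$ acts trivially on this group.

Let $z$ be an $\ell$-cusp with inertia group $I_z\subset\Delta_\ell$, and put $\fri_z=\fd\cap\bQ_\ell\log I_z$. Then $\fri_z\cong\bZ_\ell(1)$ as a $\cD_z$-module. A generator of $I_z$ is primitive in $\Delta_\ell^\ab$, so $I_z\cap N_\ell(m)=\exp(\ell^m\fri_z)$. The $\fri_z$ span a subspace of $\fd\otimes\bQ_\ell$ that is stable under $\Delta_\ell$. It is therefore an ideal, and it contains generators of the Lie algebra. Thus
\begin{equation}\label{eq:span}
\textstyle\sum_z\fri_z\ \text{ has finite index in }\fd .
\end{equation}

Let $\Sigma$ be a finite subset of the support of $\nu$. A \textbf{level} on $\Sigma$ is a tuple $r=(r_\ell)_{\ell\in\Sigma}$ of non-negative integers. We set
\[
N(r)=\prod_{\ell\in\Sigma}N_\ell(r_\ell)\times\prod_{\ell\notin\Sigma}\Delta_\ell .
\]
A section $s:G_k\to\Pi/N(r)$ is \textbf{full} if for each $\ell\in\Sigma$ the induced map $G_k\to\cG_\ell/N_\ell(r_\ell)$ is surjective. We have $N_\ell(0)\subset\Phi(\Delta_\ell)\subset\Phi(\cG_\ell)$, because $\Delta_\ell$ is normal in $\cG_\ell$. So fullness depends only on $s$ modulo $N(0)$.

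An \textbf{approximation} of level $r$ is a full section $s$ of $\Pi/N(r)$ together with points $x_v\in U(k_v)$, one for each place, such that $s|_{G_v}$ is conjugate to $s_{x_v}$ modulo $N(r)$.

By Hilbert's irreducibility theorem for $\ell$-adic Lie groups, \cite{serre:MW} \S10.6, the section $s_x$ surjects onto $\cG_\ell$ for all $x\in U(k)$ outside a thin set.

\subsection{Local sections}
Let $N\subset\Delta$ be open in $\Delta$ and normal in $\Pi$. Choose a finite quotient $\Gamma$ of $\Pi/N$ into which $\Delta/N$ injects. A section $G_v\to\Pi/N$ is \textbf{unramified} if its composite with the map to $\Gamma$ kills inertia. Another choice of $\Gamma$ changes this notion at only finitely many places.

For $a\in k_v^\ast$ let $\kappa_a:G_v\to\hat\bZ(1)$ be a Kummer cocycle. We use the following standard facts.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item The conjugacy class of $s_x$ modulo $N$ is locally constant in $x\in U(k_v)$.
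\item For almost all $v$, the unramified sections $G_v\to\Pi/N$ are exactly the sections of the points of $U(k_v)$ whose reduction avoids $D$.
\item Let $V$ be a smooth curve over $k_v$. Let $z$ be a $k_v$-point of its boundary, with local parameter $u$ and associated tangential section $t_z$. In any given finite quotient of $\pi_1(V)$, the section of a point $x$ close enough to $z$ is geometrically conjugate to $\kappa_{u(x)}t_z$.
\item Let $y\in D(k)$, with a local parameter $u$ defined over $k$. For almost all $v$, the section of every $x\in U(k_v)$ with $x\equiv y \bmod v$ is conjugate to $\kappa_{u(x)}t_y$ modulo $N$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (1) is Krasner's lemma. For (2), the $\Gamma$-cover has good reduction at almost all $v$. Its twist by an unramified section reduces to a geometrically connected curve whose genus and number of punctures do not depend on $v$. The Weil bound and Hensel's lemma then provide an integral point.

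Near $z$, a finite cover is dominated by the cover obtained from a root of $u$ and an extension of constants. This gives (3). For almost all $v$, Abhyankar's lemma says the same on the whole residue disc, which is (4).
\end{proof}

\section{Brauer--Manin obstructions against lifting}\label{sec:BM}

\subsection{The obstruction for an abelian kernel}
Let $1\to M\to E\to G_k\to1$ be an extension with $M$ finite abelian, and let $W=\Hom(M,\bar k^\ast)$. Suppose that we are given local sections $s_v:G_v\to E$, almost all unramified. The following is a form of Poitou--Tate duality.

\begin{prop}\label{prop:PT}
There is a homomorphism $\beta:\rH^1(k,W)\to\bQ/\bZ$ attached to $(E,(s_v))$ with the following properties.
\begin{enumerate}
\item It is compatible with pushing out along quotients of $M$.
\item Twisting $(s_v)$ by $(\xi_v)\in\prod'_v\rH^1(k_v,M)$ adds the functional $\ph\mapsto\sum_v\inv_v(\xi_v\cup\ph)$.
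\item We have $\beta=0$ if and only if $E$ has a section whose restriction to $G_v$ is $M$-conjugate to $s_v$ for every $v$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a set-theoretic section $t$ of $E$ that comes from a finite quotient, and write $s_v=c_v\,t$ with $1$-cochains $c_v$. Then $dc_v$ is the restriction of a global $2$-cocycle $e$, which up to sign is the factor set of $t$. Let $\ph$ be a cocycle. Since $\rH^3(k,\bar k^\ast)=0$, we can write $e\cup\ph=dh$. Put
\[
\beta(\ph)=\sum_v\inv_v(c_v\cup\ph-h).
\]
At almost all places the cochains are unramified with unit values, so the sum is finite. By the reciprocity law for the Brauer group it does not depend on $h$. It depends neither on $t$ nor on the representative of $\ph$. Properties (1) and (2) are immediate, and so is the vanishing of $\beta$ when the $s_v$ come from a global section.

Suppose $\beta=0$. The class of $e$ is locally trivial, and on locally trivial $\ph$ the formula above is Tate's perfect pairing of $e$ with $\ph$, see \cite{milne} I, Theorem 4.10(a). So $E$ splits, and we may take $t$ to be a homomorphism. The $c_v$ are then cocycles, and $(c_v)$ is orthogonal to $\rH^1(k,W)$. By part (b) of the same theorem it comes from a global class. Twisting $t$ by that class gives the required section.
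\end{proof}

\subsection{Residues}
Fix $\ell$ in the support of $\nu$, and consider the $\cG_\ell$-module
\[
A=\Hom(\fd,\mu_{\ell^\infty}).
\]
For an $\ell$-cusp $z$, restriction to $\fri_z\cong\bZ_\ell(1)$ is a $\cD_z$-equivariant map $A\to\bQ_\ell/\bZ_\ell$. It induces the \textbf{residue map}
\[
\partial_z:\rH^1(\cG_\ell,A)\to\Hom(\cD_z,\bQ_\ell/\bZ_\ell).
\]

\begin{lem}\label{lem:finite}
The common kernel of the maps $\partial_z$ is finite.
\end{lem}
\begin{proof}
Write $A=V/T$ with $T=\Hom(\fd,\bZ_\ell(1))$ and $V=T\otimes\bQ_\ell$. The groups $\rH^i(\cG_\ell,T)$ are finitely generated over $\bZ_\ell$, because $\cG_\ell$ is a compact $\ell$-adic Lie group. So the image of $\rH^1(\cG_\ell,V)$ has finite index in $\rH^1(\cG_\ell,A)$, and it is the quotient of a finite-dimensional vector space by a lattice. It therefore suffices to prove that
\begin{equation}\label{eq:rational}
\rH^1(\cG_\ell,V)\to\prod_z\Hom(\cD_z,\bQ_\ell)
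\end{equation}
is injective, where we take one $z$ above each point of $D(\bar k)$. For this we may replace $\cG_\ell$ by the open subgroup $\cG'$ that fixes $D(\bar k)$ pointwise.

Let $\cU\subset\cG'$ be the kernel of the action on $\Delta_\ell^\ab$. Then $\chi_\ell$ embeds $\cG'/\cU$ as an open subgroup of $\bZ_\ell^\ast$. The $i$-th quotient of the lower central series of $\Delta_\ell^+$ is a sum of copies of $\bZ_\ell(i)$. Hence $\cU$ has a finite filtration whose graded pieces embed into sums of copies of $\bZ_\ell(i)$ with $i\geq1$. So for $a\geq0$ there is no non-zero equivariant homomorphism $\cU\to\bQ_\ell(-a)$. Inflation and restriction give
\[
\rH^1(\cG',\bQ_\ell)=\bQ_\ell\log\chi_\ell,\qquad \rH^1(\cG',\bQ_\ell(-a))=0\quad\text{for }a\geq1.
\]
The submodule $V_0=\Hom(\Delta_\ell^\ab,\bQ_\ell(1))$ of $V$ is trivial, and $V/V_0$ is a successive extension of modules $\bQ_\ell(-a)$ with $a\geq1$. Thus every class in $\rH^1(\cG',V)$ has the form $w\log\chi_\ell$ with $w\in V_0$. Its residue at $z$ vanishes only if $w$ kills $\fri_z$, since $\chi_\ell(\cD_z\cap\cG')$ is open. The inertia groups generate $\Delta_\ell^\ab$, so (\ref{eq:rational}) is injective.
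\end{proof}

\subsection{Classes without residues}\label{sec:nores}
Now fix $\Sigma$ and $\ell\in\Sigma$. Consider a level on $\Sigma$ with $\ell$-component $m$. Let $N$ be the associated subgroup, and let $\bar s$ be a full section of $\Pi/N$. For $j\leq m$ the group $G_k$ acts through $\bar s$ on
\[
W_j=A[\ell^j].
\]
For a cusp $z$, let $G_z\subset G_k$ be the stabiliser under $\bar s$ of the orbit $Nz$. Restriction to the line $\fri_{z_\ell}$ of the underlying $\ell$-cusp $z_\ell$ gives, as before, a residue map
\[
\partial_z:\rH^1(k,W_j)\to\Hom(G_z,\bQ_\ell/\bZ_\ell).
\]

\begin{prop}\label{prop:nores}
There are positive integers $a,c,c'$, depending on $U$, $\nu$, $\Sigma$ and $\ell$ but neither on the level nor on $\bar s$, with the following properties.
\begin{enumerate}
\item For every cusp $z$ the group $\chi_\ell(G_z)$ contains $1+\ell^a\bZ_\ell$.
\item Let $m\geq c+c'$, and let $\ph\in\rH^1(k,W_{c+1})$ satisfy $\partial_z\ph=0$ for all cusps $z$. Then the image of $\ph$ in $\rH^1(k,W_{c+c'})$ comes from $\rH^1(k,W_c)$.
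\end{enumerate}
\end{prop}
\begin{proof}
Let $G_{z_\ell}\subset G_k$ be the stabiliser of $N_\ell(m)z_\ell$. Since $\bar s$ is full, it surjects onto the image of $\cD_{z_\ell}$ in $\cG_\ell/N_\ell(m)$. The group $\prod_{q\in\Sigma,\,q\neq\ell}\cG_q$ has an open subgroup of order prime to $\ell$. Let $\ell^{c_1}$ be the $\ell$-part of its order. By Lemma \ref{lem:monodromy}, the $\ell$-part of the index $[G_{z_\ell}:G_z]$ divides $\ell^{c_1}$. As $\chi_\ell(G_{z_\ell})$ is one of the finitely many open groups $\chi_\ell(G_{k(y)})$, assertion (1) follows.

For (2), represent $\ph$ by a cocycle. Its residue at $z$ extends to a homomorphism on $G_{z_\ell}$, and this extension is killed by $\ell^{c_1}$. The kernel $K$ of $G_k\to\cG_\ell/N_\ell(m)$ lies in every $G_{z_\ell}$. So $\ell^{c_1}\ph(K)$ annihilates all the lines $\fri_{z_\ell}$. By (\ref{eq:span}) these span a lattice that contains $\ell^{c_2}\fd$ for some $c_2$. Hence $\psi=\ell^{c_1+c_2}\ph$ vanishes on $K$. By fullness we may regard $\psi$ as a cocycle $\cG_\ell\to A$, and all its residues vanish.

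Let $\ell^{c_3}$, with $c_3\geq1$, kill the finite group of Lemma \ref{lem:finite}, and put $c=c_1+c_2+c_3$. Then $\ell^c\ph$ is a cocycle $\cG_\ell\to A[\ell]$ that becomes a coboundary in $A$. The group $\rH^1(\cG_\ell,A[\ell])$ is finite, so there is a $c'\geq1$ such that all such cocycles become coboundaries already in $A[\ell^{c'}]$. Write $\ell^c\ph=d(\ell^cw)$ with $w\in A[\ell^{c+c'}]$. Then $\ph-dw$ takes its values in $W_c$.
\end{proof}

\section{Lifting with auxiliary places}\label{sec:lifting}

\subsection{The lifting step}
For a level $r$ on $\Sigma$ and a prime $\ell\in\Sigma$, we write $r+j\,[\ell]$ for the level in which $r_\ell$ is replaced by $r_\ell+j$.

\begin{prop}\label{prop:lift}
Let $\Sigma$ be a finite subset of the support of $\nu$, and let $\ell\in\Sigma$. There are integers $c$ and $r_0\geq c$ with the following property. Let $(s,(x_v))$ be an approximation of level $r$ with $r_\ell\geq r_0$, and let $S$ be a finite set of places. Then there is an approximation $(s',(x'_v))$ of level $r+[\ell]$ such that
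\[
s'\equiv s \bmod N(r-c\,[\ell]),\qquad x'_v=x_v\quad\text{for all }v\in S .
\]
\end{prop}
\begin{proof}
\emph{Step 1: the constants.} Take $a,c,c'$ from Proposition \ref{prop:nores}. Put $e=d!$ and
\[
P(X)=\prod_{i=1}^{\nu(\ell)}(X^{ei}-1).
\]
Choose $b$ so large that the set of $X\in\bZ_\ell^\ast$ with $\ell^{b+1}\mid P(X)$ has less than half the measure of $1+\ell^a\bZ_\ell$. Call $\sigma\in G_k$ \textbf{regular} if $\ell^{b+1}\nmid P(\chi_\ell(\sigma))$. By Proposition \ref{prop:nores}(1), the regular elements fill more than half of each group $G_z$. So every element of $G_z$ is a product of two regular elements of $G_z$.

If $g\in\Pi$ lies above $\sigma$, then the eigenvalues of $g^e$ on $\fd$ are among the $\chi_\ell(\sigma)^{ei}$ with $1\leq i\leq\nu(\ell)$. Put $h=b\cdot\rk\fd$. Taking determinants, we obtain
\begin{equation}\label{eq:regular}
\ell^{h}\fd\subset(g-1)\fd\qquad\text{if $g$ lies above a regular element.}
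\end{equation}
We set $r_0=c+\max(c+c',\,c+1+2h)$.

\smallskip
\emph{Step 2: the obstruction.} Put $m=r_\ell-c$ and $N=N(r-c\,[\ell])$. Let $\bar s$ be the reduction of $s$ modulo $N$, and let $E\subset\Pi$ be the preimage of $\bar s(G_k)$. The open subgroup $E$ defines a geometrically connected finite \'etale cover $V\to U$. Its geometric boundary points are the orbits $Nz$, and the field of definition $k(z)$ of $Nz$ is the fixed field of $G_z$.

For $j\leq m$ the group $E_j=E/N(r+(j-c)[\ell])$ is, by (\ref{eq:log}), an extension of $G_k$ by $M_j=\fd/\ell^j\fd$. The dual of $M_j$ is the module $W_j$ of Section \ref{sec:nores}.

By Lemma \ref{lem:local}(2), after changing points outside $S$ we may assume that the reduction of $x_v$ avoids $D$ for almost all $v$. Choose representatives $s_v$ of $s_{x_v}$ that agree with $s|_{G_v}$ modulo $N(r)$. They take their values in $E$, and in each $E_j$ almost all of them are unramified. Proposition \ref{prop:PT} yields compatible functionals $\beta_j$ on $\rH^1(k,W_j)$. We have $\beta_c=0$, because $s$ is a global section of $E_c$. By Proposition \ref{prop:nores}(2), applied through $\beta_{c+c'}$, it follows that
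\begin{equation}\label{eq:vanish}
\beta_{c+1}(\ph)=0\qquad\text{whenever }\partial_z\ph=0\text{ for all cusps }z .
\end{equation}

From now on we write $M=M_{c+1}$, $W=W_{c+1}$ and $\beta=\beta_{c+1}$. Enlarge $S$ so that it contains the archimedean places, the places above $\ell$, the places where $s_v$ is ramified modulo $N(r+[\ell])$, and the exceptions to Lemma \ref{lem:local}(2) for $N(r+[\ell])$. Let $H\subset\rH^1(k,W)$ be the finite group of classes unramified outside $S$.

\smallskip
\emph{Step 3: auxiliary places.} By (\ref{eq:vanish}) and duality for the finite group $H$, there are cusps $z_i$ and elements $\sigma_i\in G_{z_i}$ with
\[
\beta(\ph)=\sum_i(\partial_{z_i}\ph)(\sigma_i)\qquad\text{for all }\ph\in H .
\]
By Step 1 we may take all $\sigma_i$ regular. By the Chebotarev density theorem we may further take $\sigma_i$ to be a Frobenius element at a place of $k(z_i)$ of degree one over $k$. The underlying places $v_i$ of $k$ can be chosen distinct and outside $S$.

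Fix a local parameter $u_i$ of $V$ at $Nz_i$, defined over $k(z_i)$. It gives a tangential section $t_i$ of $E_{c+1}$ over $G_{z_i}$. We may assume that $t_i$ is unramified at the chosen place. There the boundary point is $k_{v_i}$-rational, and its inertia group $\hat\bZ(1)$ maps onto the image in $M$ of the line $\fri_{(z_i)_\ell}$.

Let $x\in V(k_{v_i})$ be close to this boundary point. By Lemma \ref{lem:local}(3), its section of $E_{c+1}$ differs from $s_{v_i}$ by the class
\[
\xi=\kappa_{u_i(x)}+(\text{an unramified class})\in\rH^1(k_{v_i},M).
\]
Two unramified classes pair to zero, so for $\ph\in H$ we get
\[
\inv_{v_i}(\xi\cup\ph)=\epsilon_i\cdot v_i(u_i(x))\cdot(\partial_{z_i}\ph)(\sigma_i).
\]
Here $\epsilon_i$ is an $\ell$-adic unit that depends only on normalisations. Choose $x$ with $\epsilon_i\,v_i(u_i(x))\equiv-1 \bmod \ell^{c+1}$. Replace $x_{v_i}$ by the image of $x$ in $U$, and $s_{v_i}$ by the section of $x$. By Proposition \ref{prop:PT}(2), the new functional $\beta$ vanishes on $H$.

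\smallskip
\emph{Step 4: the global section.} The group $\rH^1(k,W)/H$ embeds into
\[
\bigoplus_{v\notin S}\rH^1(k_v,W)/\rH^1_\nr(k_v,W),
\]
whose dual is $\prod_{v\notin S}\rH^1_\nr(k_v,M)$. So there are unramified classes $\eta_v$, for $v\notin S$, such that twisting by them makes $\beta$ vanish identically. Proposition \ref{prop:PT}(3) gives a section $s'$ of
\[
E_{c+1}\subset\Pi/N(r+[\ell])
\]
whose restriction to $G_v$ is conjugate to $s_v$ for $v\in S$, and to $\eta_vs_v$ for $v\notin S$. It lifts $\bar s$, and so it is full.

It remains to find local points outside $S$. If $v$ is not one of the $v_i$, then $\eta_vs_v$ is unramified, and Lemma \ref{lem:local}(2) provides $x'_v$.

Let $v=v_i$. Since $m\geq c+1+2h$, the group
\[
M'=N_\ell(m-h)/N_\ell(m+c+1)\cong\fd/\ell^{c+1+h}\fd
\]
is abelian, and $M=\ell^hM'$. The action of $G_v$ on $M'$ through $s_v$ depends only on $s_v$ modulo $N$, that is, on $\bar s|_{G_v}$. Hence it is unramified. The Frobenius at $v$ is regular, so (\ref{eq:regular}) gives $M\subset(\Frob_v-1)M'$. The unramified class $\eta_v$ therefore dies in $\rH^1(k_v,M')$. This means that $\eta_vs_v$ and $s_v$ are conjugate under $\Delta$ modulo $N(r+[\ell])$. So the point chosen in Step 3 serves as $x'_v$.
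\end{proof}

\subsection{Finitely many primes}

\begin{thm}\label{thm:finite}
Let $k$ be a number field, let $U\subset\bP^1_k$ be a hyperbolic open subset, and let $\nu$ have finite support. Let $S$ be a finite set of places, and let $x_v\in U(k_v)$ for $v\in S$. Then $\pi_1^\nu(U/k)$ has a locally geometric section whose restriction to $G_v$ is conjugate to $s_{x_v}$ for all $v\in S$.
\end{thm}
\begin{proof}
Let $\Sigma$ be the support of $\nu$. Choose a level $r$ whose components exceed the constants $r_0$ of Proposition \ref{prop:lift}. The complement of a thin subset of $U(k)$ is dense in $\prod_{v\in S}U(k_v)$, by \cite{serre:topics} Theorem 3.5.3 and weak approximation. So there is a point $x\in U(k)$ with $s_x$ full that is as close as we like to the given $x_v$. Put $x_v=x$ for $v\notin S$. By Lemma \ref{lem:local}(1) we obtain an approximation of level $r$.

Now apply Proposition \ref{prop:lift} repeatedly, running cyclically through $\Sigma$, with an increasing sequence of finite sets that contain $S$ and exhaust the places of $k$. Modulo any fixed level the resulting sections are eventually constant, so they converge to a section $s$ of $\Pi$. At each place $v$ the local points are eventually equal to some $x_v$. Then $s|_{G_v}$ and $s_{x_v}$ are conjugate modulo every level, and hence conjugate, since $\Delta$ is compact.
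\end{proof}

\section{Application: the line minus three points}\label{sec:tripod}

In Sections \ref{sec:kane} and \ref{sec:newprime} we take $k=\bQ$ and $U=\bP^1-\{0,1,\infty\}$. The index $y$ runs through $\{0,1,\infty\}$.

\subsection{Rational points with prescribed bad primes}\label{sec:kane}
Proposition \ref{prop:lift} deepens the level at a prime that is already present. To bring in a new prime we use the section of a rational point. This requires control of the primes at which that point meets $D$.

\begin{thm}[Kane \cite{kane}]\label{thm:kane}
Let $K/\bQ$ be a finite Galois extension, and let $a_0,a_1,a_\infty\in\bQ^\ast$ be not all of the same sign. Let $\sigma_y\in G_\bQ$ satisfy $\sum_ya_y\chi(\sigma_y)=0$ in $\hat\bZ\otimes\bQ$. Then for large $X$ there are $\gg X^2/(\log X)^3$ triples of primes $p_y\leq X$ such that $\sum_ya_yp_y=0$ and $\Frob_{p_y}$ is conjugate to $\sigma_y$ in the Galois group of $K$.
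\end{thm}

Kane proves an asymptotic formula whose leading constant is a convergent product of local densities. The condition on the signs makes the real density positive. The relation among the $\chi(\sigma_y)$ does the same for the densities at the finite places.

\subsection{Adding a prime}\label{sec:newprime}

\begin{lem}\label{lem:quadratic}
Let $s$ be a full section of level $r$ on $\Sigma$, and let $V\to U$ be the cover defined by its image. Then $V$ has a single closed boundary point above $y$. Let $L_y$ be its residue field. Every character $\psi$ of $G_\bQ$ that is trivial on $G_{L_y}$ satisfies $\psi^2=1$, and $\psi=1$ if $2\notin\Sigma$.
\end{lem}
\begin{proof}
By fullness, $G_\bQ$ acts transitively on the $N_\ell(r_\ell)$-orbits of $\ell$-cusps above $y$. These orbits correspond to a field $L_{y,\ell}$ whose degree is a power of $\ell$. The degrees are coprime for different $\ell$. So there is only one closed point above $y$, and $L_y=\bigotimes_{\ell\in\Sigma}L_{y,\ell}$.

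We may assume that the order of $\psi$ is a power of a prime $\ell$. If $\ell\notin\Sigma$, then $\psi=1$. Otherwise $\psi$ is trivial on $G_{L_{y,\ell}}$. It is then a character of $\cG_\ell=\Delta_\ell\cD_z$ that kills $\cD_z$, for an $\ell$-cusp $z$ above $y$. Complex conjugation acts by $-1$ on $\Delta_\ell^\ab$, so $\psi^2$ also kills $\Delta_\ell$.
\end{proof}

\begin{prop}\label{prop:newprime}
Let $(s,(x_v))$ be an approximation of level $r$ on $\Sigma$. Let $q\notin\Sigma$ be in the support of $\nu$, let $r_q\geq0$, and let $S$ be a finite set of places. Then $s$ lifts to an approximation $(s',(x'_v))$ of level $(r,r_q)$ on $\Sigma\cup\{q\}$ with $x'_v=x_v$ for all $v\in S$.
\end{prop}
\begin{proof}
The extension of level $(r,r_q)$ is the fibre product over $G_\bQ$ of those of levels $r$ and $r_q$. We look for $s'$ in the form $(s,s_x)$ with $x\in U(\bQ)$.

Enlarge $S$ so that it contains $2$, $\infty$, the primes where $s$ or one of the fields $L_y$ ramifies, and the exceptions to Lemma \ref{lem:local}(2) and (4) for the three levels involved. We also arrange that outside $S$ a pair of unramified sections is unramified. Put $\xi_v=x_v$ for $v\in S$ and $\xi_p=-1$ for $p\notin S$. Then $\xi$ and $1-\xi$ are id\`eles. Write them, up to positive real factors, as
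\[
\xi=a_0u_0,\qquad 1-\xi=a_1u_1\qquad\text{with }a_0,a_1\in\bQ^\ast,\quad u_0,u_1\in\hat\bZ^\ast .
\]
The numbers $a_0$ and $a_1$ are $S$-units, and they are not both negative. With $a_\infty=-1$ and $u_\infty=1$ we have $\sum_ya_yu_y=0$.

We claim that $u_y\in\chi(G_{L_y})$. This is clear for $y=\infty$, and by symmetry we only treat $y=0$. We must show that $\psi(u_0)=1$ for every id\`ele class character $\psi\neq1$ that corresponds to a character trivial on $G_{L_0}$. By Lemma \ref{lem:quadratic}, $\psi$ is quadratic and $2\in\Sigma$. Since $N_2(r_2)\subset\Phi(\Delta_2)$, the quadratic Kummer character of the coordinate function factors through $\Pi/N(r)$. Evaluating it at $s$, as in \cite{stix:BM} \S2.4, gives a class $\alpha\in\bQ^\ast/(\bQ^\ast)^2$. This class agrees with $x_v$ for $v\in S$. We may assume that it has even valuation outside $S$, as it depends only on $s$. The character $\psi$ is unramified outside $S$, so reciprocity gives
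\[
\psi(u_0)=\psi(\xi)=\prod_{v\in S}\psi_v(x_v)=\prod_v\psi_v(\alpha)=1 .
\]

Choose $\sigma_y\in G_{L_y}$ with $\chi(\sigma_y)=u_y$. Let $f$ be a high power of the product of the primes in $S$. Apply Theorem \ref{thm:kane} to a Galois field $K$ that contains the $L_y$ and $\mu_f$. For each resulting triple put $x=a_0p_0/p_\infty$, so that $1-x=a_1p_1/p_\infty$. Only $O(X)$ triples contain a repeated prime or a prime of $S$. The others give distinct points $x$ of height $O(X)$, and a thin set contains only $O(X)$ such points, see \cite{serre:MW} \S9.7. We can therefore choose distinct primes $p_y\notin S$ such that $s_x$ surjects onto $\cG_q$. Then $s'=(s,s_x)$ is full. It remains to find its local points.

If $v\in S$ is finite, then $x$ is close to $x_v$, because $p_y\equiv u_y \bmod f$. Over the reals $x$ and $x_\infty$ lie in the same component of $U$. So $x'_v=x_v$ serves for all $v\in S$, by Lemma \ref{lem:local}(1).

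If $v\notin S$ is not one of the $p_y$, then $s'$ is unramified at $v$, and Lemma \ref{lem:local}(2) applies.

Finally let $p=p_y$, and let $t$ be the local parameter at $y$ used in Lemma \ref{lem:local}(4). For points congruent to $y$ modulo $p$, such as $x$, the section of level $r_q$ depends only on the value of $t$ modulo $e'$-th powers, for some power $e'$ of $q$. The field $L_y$ has a prime of degree one above $p$. So the cover $V$ of Lemma \ref{lem:quadratic} has a $\bQ_p$-rational boundary point above $y$. In a local parameter $u$ at that point we have $t=\lambda u^{e}+\dots$, with $\lambda\in\bQ_p^\ast$ and $e$ prime to $q$. Hence there are points of $V(\bQ_p)$ arbitrarily near this boundary point at which $t$ takes the value $t(x)$ modulo $e'$-th powers. The image $x'_p$ of such a point induces $s|_{G_p}$ at level $r$, and $s_x|_{G_p}$ at level $r_q$.
\end{proof}

\subsection{Sections for the line minus three points}

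\begin{thm}\label{thm:tripod}
Let $U=\bP^1_\bQ-\{0,1,\infty\}$, and let $\nu$ be arbitrary. Let $S$ be a finite set of places, and let $x_v\in U(\bQ_v)$ for $v\in S$. Then $\pi_1^\nu(U/\bQ)$ has a locally geometric section whose restriction to $G_v$ is conjugate to $s_{x_v}$ for all $v\in S$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:finite} we may assume that the support of $\nu$ is infinite. Let $\Sigma_j$ consist of its first $j$ primes. Let $S\subset S_1\subset S_2\subset\cdots$ be finite sets that exhaust the places of $\bQ$. Choose an increasing sequence $R_j$ such that $R_j\geq r_0$ and $R_j\geq c+j$, for the constants of Proposition \ref{prop:lift} attached to $\Sigma_j$ and to each $\ell\in\Sigma_j$.

As in the proof of Theorem \ref{thm:finite}, there is an approximation $s_1$ of level $R_1$ on $\Sigma_1$ with the given local points at $S$. Suppose that we have an approximation $s_j$ of constant level $R_j$ on $\Sigma_j$. We raise its level to $R_{j+1}$ by Proposition \ref{prop:lift}, and then add the next prime at level $R_{j+1}$ by Proposition \ref{prop:newprime}. Throughout we keep the local points at $S_j$. The result $s_{j+1}$ agrees with $s_j$ at the constant level $j$ on $\Sigma_j$.

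So the $s_j$ converge to a section of $\Pi$, and the local points stabilise at every place. The compactness argument of Theorem \ref{thm:finite} finishes the proof.
\end{proof}

\begin{cor}\label{cor:main}
Let $k$ be a number field, let $n\geq1$, and let $U=\bP^1_k-\{0,1,\infty\}$. Then $\pi_1^n(U/k)$ has uncountably many conjugacy classes of locally geometric sections that are neither geometric nor cuspidal.

The same holds for $\pi_1^\nu(U/k)$ if $U$ is any hyperbolic open subset of $\bP^1_k$ and $\nu\neq0$ has finite support.
\end{cor}
\begin{proof}
Let $v$ be a place above a prime $\ell$ with $\nu(\ell)\geq1$. For uncountably many transcendental points $x_v\in U(k_v)$ there is a locally geometric section $s$ with local point $x_v$ at $v$. In the second case this is Theorem \ref{thm:finite}. In the first case we apply Theorem \ref{thm:tripod} to a transcendental point of $U(\bQ_\ell)$ and restrict the section to $G_k$.

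Let $F=k_v(D)$. Let $g$ be a function over $k(D)$ with divisor $y_1-y_2$, for distinct $y_1,y_2\in D(\bar k)$. Evaluating $g$ at $s$ gives the class of $g(x_v)$ in the $\ell$-adic completion of $F^\ast$. The kernel of the completion map is a finite group of roots of unity. So a section belongs to only finitely many $x_v$.

If $s=s_x$ with $x\in U(k)$, then $g(x_v)/g(x)$ is a root of unity. If $s$ is cuspidal at $y$, we choose $y_1,y_2\neq y$, and then $g(x_v)/g(y)$ is a root of unity. In both cases $x_v$ would be algebraic, which it is not.
\end{proof}

\begin{rmk}\label{rmk:support}
Let $k=\bQ$. The local points of the sections of $\pi_1^n(U/\bQ)$ constructed above necessarily meet $D$ modulo infinitely many primes; compare \cite{stix:bir}. Indeed, evaluating the coordinate at $s$ gives an element of $\varprojlim_m\bQ^\ast/(\bQ^\ast)^m$ whose valuation at $p$ is the integer $v_p(x_p)$. If almost all of these integers vanish, then that element is a rational number $x$, and $x_p=x$ for all $p$. So Corollary \ref{cor:main} does not conflict with Kim's conjecture. It shows that a bound on the ramification cannot be dropped at any finite depth.
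\end{rmk}

Our proof bounds the class at each prime, and for infinitely many primes it relies on Theorem \ref{thm:kane}. We do not know whether either restriction can be relaxed.

\begin{ques}
Does Theorem \ref{thm:finite} hold for constant $\nu$, for every number field and every hyperbolic open subset of $\bP^1$? Does it hold for the generic point of $\bP^1$?
\end{ques}

\end{document}
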